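\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Coind}{\mathrm{Coind}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremLET}{Theorem}
\renewcommand{\thetheoremLET}{\Alph{theoremLET}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definitionLET}[theoremLET]{Definition}

\title{Partitions of unity and coinduction of Tambara functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
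Wisdom proved that a Tambara functor with Noetherian bottom level is a product of coinductions of clarified Tambara functors. We give a short proof from the axioms. Expanding the norm of a partition of unity produces an idempotent whose transfer is $1$, and this yields the decomposition together with an explicit inverse. We also determine exactly when the decomposition exists in the absence of the Noetherian hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tambara functors \cite{Tam93} play the part of commutative rings in the equivariant algebra of a finite group $G$. Burnside rings, representation rings, and the fixed rings of a group action all provide examples. A Tambara functor $R$ has a ring $R(G/H)$ for every subgroup $H$, and these rings are linked by restrictions, transfers, and norms. The bottom level $R(G/e)$ is a ring with $G$-action, and is usually much easier to understand than the others. Wisdom \cite{Wis25a} showed that it nevertheless controls how $R$ breaks into pieces. The pieces are coinduced from objects of the following kind.

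\begin{definitionLET}[\cite{Wis25a}]
An idempotent $d$ in a $G$-ring has \emph{type $H$} if its stabilizer is $H$ and $d\cdot gd=0$ for all $g\notin H$. A $G$-ring is \emph{clarified} if none of its idempotents has type $H$ for a proper subgroup $H$. A Tambara functor is \emph{clarified} if its bottom level is.
\end{definitionLET}

In particular, a $G$-ring whose idempotents are all fixed is clarified. Our purpose is to give a simpler proof of the main theorem of \cite{Wis25a}, which is Theorem D there.

\begin{theoremLET}[Wisdom; cf.\ Theorem \ref{thm:main}]\label{intro:main}
If $R$ is a $G$-Tambara functor and $R(G/e)$ is Noetherian, then
\[
R\cong\prod_H \Coind_H^G R_H ,
\]
where $H$ runs over representatives of the conjugacy classes of subgroups of $G$ and each $R_H$ is a clarified $H$-Tambara functor.
\end{theoremLET}

The proof in \cite{Wis25a}, which is the only earlier one we know, begins with three lemmas on norms of sums. It then splits $R$ along $G$-fixed idempotents, and shows separately that $R$ is coinduced whenever its bottom level is. That last step is an induction on $|G|$. A comparison map is shown to be invertible after restriction to $H$ by analyzing the double coset decomposition of $\Res_H^G\Coind_H^G$, and its surjectivity and injectivity are then checked in the remaining levels.

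We replace all of these steps with one statement. A \emph{partition of unity} in a $G$-ring is a finite $G$-stable set $X$ of nonzero, pairwise orthogonal idempotents with sum $1$. We write $G_x$ for the stabilizer of $x$, and $[X/G]$ for any set of orbit representatives.

\begin{theoremLET}[cf.\ Theorem \ref{thm:partition}]\label{intro:partition}
Let $R$ be any $G$-Tambara functor and $X$ a partition of unity in $R(G/e)$. For $x\in X$, the rings $R_x(G_x/K)=\Nm_e^K(x)\,R(G/K)$ form a $G_x$-Tambara functor $R_x$, and
\[
R\cong\prod_{x\in[X/G]}\Coind_{G_x}^G R_x .
\]
\end{theoremLET}

Theorem \ref{intro:main} follows by taking for $X$ the set of primitive idempotents. Theorem \ref{intro:partition} rests on the identity
\begin{equation}\label{eq:key}
\sum_{x\in[X/G]}\Tr_{G_x}^G\,\Nm_e^{G_x}(x)=1 ,
\end{equation}
which is what remains of $\Nm_e^G(\sum_{x\in X} x)=1$ after expanding the left side. For instance, suppose that $G=C_2$ exchanges $x$ and $\bar x=1-x$. Then $1=\Nm(x)+\Nm(\bar x)+\Tr(x)$, and $\Nm(x)=\Nm(\bar x)$ vanishes because it equals its square $\Nm(x\bar x)$. Given \eqref{eq:key}, the isomorphism in Theorem \ref{intro:partition} is a restriction and its inverse is the corresponding transfer. The argument needs no induction and no double cosets, and it treats all levels alike.

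Several ingredients come from earlier work. Cutting out factors by norms of idempotents, and killing a norm by means of orthogonal translates, are both ideas of \cite[Section 3]{Wis25a}, where the approach to norms of sums is credited to Mazur \cite{Maz13}. Applying Frobenius reciprocity once $1$ is known to be a transfer is the basic device of induction theory \cite{Dre73}, and is also used in \cite{Wis25a}. The check that norms descend to $R_x$ is the usual one for localizing a Tambara functor; compare \cite{BH18} and, for idempotents, \cite{Boh19}. What we add is the exact identity \eqref{eq:key} for a whole partition at once, and the explicit inverse that it provides.

The question of removing the Noetherian hypothesis is raised in \cite[Section 4.2]{Wis25a}. Theorem \ref{intro:partition} leads to a quick answer.

\begin{theoremLET}[cf.\ Theorem \ref{thm:sharp} and Example \ref{ex:failure}]\label{intro:sharp}
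A Tambara functor $R$ decomposes as in Theorem \ref{intro:main} if and only if, for every $g\in G$, the ideal of $R(G/e)$ generated by the elements $d-gd$ with $d$ idempotent is finitely generated. This condition can fail, already for $G=C_2$.
\end{theoremLET}

\medskip
\noindent\textbf{Contents.} Section 2 recalls the standard facts that we use. Section 3 proves Theorems \ref{intro:partition} and \ref{intro:main}. Section 4, which is not needed for either, proves Theorem \ref{intro:sharp}.

\section{Review of Tambara functors}

Rings are commutative, $G$-sets are finite, and $*$ is the one-point $G$-set. The material of this section is standard; see \cite{Tam93,Str12}.

A Tambara functor $R$ assigns a ring $R(U)$ to each $G$-set $U$. To each $G$-map $f:U\to V$ it assigns, functorially, a ring map $f^*:R(V)\to R(U)$, an additive map $\Tr_f:R(U)\to R(V)$, and a map of multiplicative monoids $\Nm_f:R(U)\to R(V)$. For the projection $G/K\to G/H$ we write $\Tr_K^H$ and $\Nm_K^H$. We use the following properties.

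\begin{enumerate}
\item[(T1)] \emph{Disjoint unions.} Restriction identifies $R(\coprod U_i)$ with $\prod R(U_i)$. The transfer (resp.\ norm) along a map out of $\coprod U_i$ is the sum (resp.\ product) of the transfers (resp.\ norms) of the components.
\item[(T2)] \emph{Base change.} If $f'$ and $h'$ are the pullbacks of $f$ and $h$ along each other, then $h^*\Tr_f=\Tr_{f'}h'^*$ and $h^*\Nm_f=\Nm_{f'}h'^*$. In particular, the norm along an isomorphism is the restriction along its inverse.
\item[(T3)] \emph{Frobenius reciprocity and norms of zero.} We have $\Tr_f(r\cdot f^*s)=\Tr_f(r)\cdot s$. If $f$ is surjective, then $\Nm_f(0)=0$.
\item[(T4)] \emph{The exponential formula}, in the one case we need. Let $X$ be a $G$-set, and let $P$ be the $G$-set of all functions $\sigma:G\to X$, with $(g\sigma)(k)=g\,\sigma(g^{-1}k)$. Define $\ev:G/e\times P\to G/e\times X$ by $\ev(k,\sigma)=(k,\sigma(k))$. Then
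\[
\Nm_{G/e\to *}\ \Tr_{G/e\times X\to G/e}=\Tr_{P\to *}\ \Nm_{G/e\times P\to P}\ \ev^* .
\]
\end{enumerate}

An element $g\in G$ acts on $R(G/e)$ by restriction along the right translation $\rho_g(k)=kg$. Products of Tambara functors are formed levelwise.

For a subgroup $H$, the restriction of $R$ and the coinduction of an $H$-Tambara functor $T$ are
\[
(\Res_H^G R)(V)=R(G\times_H V),\qquad (\Coind_H^G T)(U)=T(U),
\]
where in the second formula $U$ is regarded as an $H$-set. Thus coinduction preserves products. The bottom level of $\Coind_H^G T$ is the coinduced $G$-ring: a product of $|G/H|$ factors, permuted transitively by $G$, one of which has stabilizer $H$ and is the $H$-ring $T(H/e)$. Restriction along the action maps $G\times_H U\to U$ defines the unit $R\to\Coind_H^G\Res_H^G R$. It is a morphism of Tambara functors by (T2).

\section{Decomposing a Tambara functor}

Fix a $G$-Tambara functor $R$, and put $A=R(G/e)$.

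\subsection{The norm of a partition of unity}

For a $G$-set $U$, the product $G/e\times U$ is the disjoint union of the free orbits
\[
i_u:G/e\to G/e\times U,\qquad i_u(k)=(k,ku)\qquad(u\in U).
\]
We use the restrictions $i_u^*$ to identify $R(G/e\times U)$ with the ring of \emph{all} functions $a:U\to A$. For such a function, let
\[
N(a)\in R(U)
\]
be its norm along the projection $\pi:G/e\times U\to U$. The operation $N$ is multiplicative, so $N(a)$ is idempotent if the values of $a$ are. Also $N(1)=1$, and $N(0)=0$ by (T3).

\begin{lemma}\label{lem:N}
Let $f:U\to V$ be a $G$-map, and let $a:U\to A$ and $b:V\to A$ be functions.
\begin{enumerate}
\item We have $f^*N(b)=N(b\circ f)$ and $\Nm_f N(a)=N\big(v\mapsto\prod_{f(u)=v}a(u)\big)$.
\item If the values of $a$ are idempotent, then $N(a)=N\big(u\mapsto\prod_{g\in G}g\,a(g^{-1}u)\big)$.
\item If $d\in A$ is an idempotent fixed by a subgroup $K$, then $N(gK\mapsto gd)=\Nm_e^K(d)$ in $R(G/K)$.
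\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $(1\times f)\,i_u=i_{f(u)}$, restriction along $1\times f$ is composition with $f$, while transfer and norm along $1\times f$ add and multiply over the fibers of $f$. The two formulas now follow from (T2) and from functoriality of norms.

(2) The automorphism $\rho_g\times 1$ of $G/e\times U$ lies over $U$, so restricting along it does not change $N$. Since $(\rho_g\times1)\,i_u=i_{g^{-1}u}\,\rho_g$, this restriction sends $a$ to $u\mapsto g\,a(g^{-1}u)$. Multiply over all $g$, and use $N(a)^{|G|}=N(a)$.

(3) The map $\pi\,i_{gK}$ is $\rho_g$ followed by $G/e\to G/K$. So each orbit contributes the same idempotent factor $\Nm_e^K(g^{-1}gd)=\Nm_e^K(d)$ to the norm.
\end{proof}

Now fix a partition of unity $X\subset A$. Any map into $X$ is in particular a function into $A$, so we may apply $N$ to it. The next proposition is the heart of the proof. By Lemma \ref{lem:N}(3), it is the identity \eqref{eq:key}.

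\begin{proposition}\label{prop:key}
Let $\iota:X\to A$ be the inclusion. Then $\Tr_{X\to *}N(\iota)=1$.
\end{proposition}

\begin{proof}
Apply (T4) to $\iota\in R(G/e\times X)$. The left side is $\Nm_e^G(\sum_{x\in X}x)=1$. On the right side, $\ev\circ i_\sigma=i_{\sigma(e)}$, so $\ev^*\iota$ is the function $\sigma\mapsto\sigma(e)$. As $g\cdot(g^{-1}\sigma)(e)=\sigma(g)$, Lemma \ref{lem:N}(2) gives
\[
1=\Tr_{P\to *}\,N\big(\sigma\mapsto\sigma(e)\big)=\Tr_{P\to *}\,N\Big(\sigma\mapsto\prod_{g\in G}\sigma(g)\Big).
\]
The product is $x$ if $\sigma$ is constant with value $x$, and is $0$ otherwise by orthogonality. The constant functions form a copy of the $G$-set $X$ in $P$. So the last norm restricts to $N(\iota)$ on this copy and to $N(0)=0$ on its complement.
\end{proof}

\subsection{The factors and the isomorphism}

Let $x\in X$ and $H=G_x$. For an $H$-set $V$, define $\phi_V:G\times_H V\to X$ by $\phi_V[g,v]=gx$, and put
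\[
\eps_V=N(\phi_V),\qquad R_x(V)=\eps_V\,R(G\times_H V).
\]
We regard $R_x(V)$ as a quotient ring of $R(G\times_H V)$ through $r\mapsto\eps_V r$. By Lemma \ref{lem:N}(3) we have $R_x(H/K)=\Nm_e^K(x)R(G/K)$. In particular $R_x(H/e)=xA$, with its given $H$-action.

\begin{lemma}\label{lem:factor}
The rings $R_x(V)$ form a quotient $H$-Tambara functor of $\Res_H^G R$.
\end{lemma}

\begin{proof}
Let $f:G\times_H V\to G\times_H W$ be induced by an $H$-map $V\to W$, so that $\phi_V=\phi_W\circ f$. Lemma \ref{lem:N}(1) gives $f^*\eps_W=\eps_V$ and
\[
\eps_W\Nm_f(\eps_V)=N\big(w\mapsto\phi_W(w)^{1+|f^{-1}(w)|}\big)=\eps_W .
\]
Together with (T3), these equations yield
\[
\eps_V f^*(s)=f^*(\eps_W s),\qquad
\eps_W\Tr_f(r)=\Tr_f(\eps_V r),\qquad
\eps_W\Nm_f(r)=\eps_W\Nm_f(\eps_V r).
\]
Hence all three operations descend to the quotients. The quotients take disjoint unions to products because $\eps_{V\sqcup W}=(\eps_V,\eps_W)$. The remaining axioms are identities among the operations, and so are inherited.
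\end{proof}

Composing the unit with this quotient gives a morphism $R\to\Coind_{G_x}^G R_x$ for each $x\in X$.

\begin{theorem}\label{thm:partition}
The resulting morphism of Tambara functors
\[
\alpha:R\longrightarrow\prod_{x\in[X/G]}\Coind_{G_x}^G R_x
\]
is an isomorphism.
\end{theorem}

\begin{proof}
Fix a $G$-set $U$. The maps $[g,u]\mapsto(gx,gu)$ identify $\coprod_{x\in[X/G]}G\times_{G_x}U$ with $X\times U$. They turn the action maps into the projection $p:X\times U\to U$, and the maps $\phi_U$ into the projection $\phi:X\times U\to X$. So, with $\eps=N(\phi)$, the morphism $\alpha$ is given in level $U$ by
\[
R(U)\longrightarrow\eps\,R(X\times U),\qquad r\longmapsto\eps\cdot p^*r .
\]
We claim that $\Tr_p$ is its inverse.

Since $\eps=\phi^*N(\iota)$, Proposition \ref{prop:key} and (T2) give $\Tr_p(\eps)=1$. Therefore $\Tr_p(\eps\cdot p^*r)=r$ by (T3).

In the other direction, let $s=\eps s$, and let $p_1,p_2:X\times X\times U\to X\times U$ be the two projections. By (T2) and (T3),
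\[
\eps\cdot p^*\Tr_p(s)=\Tr_{p_1}\big(p_1^*\eps\cdot p_2^*s\big).
\]
The element being transferred is a multiple of $p_1^*\eps\cdot p_2^*\eps=N\big((x,y,u)\mapsto xy\big)$, which restricts to $N(0)=0$ on the $G$-subset $x\neq y$. The complementary subset $x=y$ is a copy of $X\times U$ on which $p_1$ and $p_2$ are both the identity. The transfer is thus $\eps s=s$.
\end{proof}

We can now deduce Wisdom's theorem.

\begin{theorem}\label{thm:main}
Suppose that $A=R(G/e)$ is Noetherian, and choose one subgroup $H$ from each conjugacy class. Then $R\cong\prod_H\Coind_H^G R_H$ with every $R_H$ clarified.
\end{theorem}

\begin{proof}
The Noetherian space $\operatorname{Spec}A$ has finitely many connected components, and $G$ permutes them. The corresponding idempotents form a partition of unity $X$ such that the only idempotents of $xA$ are $0$ and $x$.

Choose the representatives $[X/G]$ so that their stabilizers are among the chosen subgroups. Let $R_H$ be the product of the $R_x$ over those representatives with $G_x=H$; an empty product is the zero Tambara functor. Since coinduction preserves products, Theorem \ref{thm:partition} gives the stated isomorphism. Every idempotent of $R_H(H/e)=\prod xA$ is fixed by $H$, because each of its coordinates is. So $R_H$ is clarified.
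\end{proof}

The two intermediate results on which the original proof depends, \cite[Proposition 3.6 and Theorem A]{Wis25a}, are also special cases of Theorem \ref{thm:partition}.

\begin{corollary}
Let $R$ be any $G$-Tambara functor.
\begin{enumerate}
\item If $R(G/e)\cong S_1\times S_2$ as $G$-rings, then $R\cong R_1\times R_2$ with $R_i(G/e)\cong S_i$.
\item If $R(G/e)\cong\Coind_H^G S$ as $G$-rings, then $R\cong\Coind_H^G T$ with $T(H/e)\cong S$.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases, let $X$ consist of the identity elements of the nonzero factors of $R(G/e)$.
\end{proof}

\section{The Noetherian hypothesis}

We continue to write $A=R(G/e)$. A finite $G$-stable set $D$ of idempotents generates a finite Boolean algebra, whose atoms form a partition of unity. We call it the partition \emph{generated} by $D$. Each element of $D$ is a sum of atoms.

\begin{lemma}\label{lem:fixed}
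A $G$-ring is clarified if and only if all its idempotents are fixed by $G$.
\end{lemma}

\begin{proof}
Let $d$ be an idempotent in a clarified $G$-ring. Each member $x$ of the partition generated by the orbit of $d$ has type $G_x$, and so is fixed. Hence $d$ is fixed. The converse is immediate.
\end{proof}

For $g\in G$, let $I_g\subset A$ be the ideal generated by the elements $d-gd$ with $d$ idempotent.

\begin{theorem}\label{thm:sharp}
The following are equivalent.
\begin{enumerate}
\item $R\cong\prod_H\Coind_H^G R_H$ with every $R_H$ clarified.
\item There is a partition of unity $X\subset A$ such that, for each $x\in X$, the group $G_x$ fixes all idempotents of $xA$.
\item The ideal $I_g$ is finitely generated for every $g\in G$.
\end{enumerate}
\end{theorem}

\begin{proof}
The proof of Theorem \ref{thm:main} shows that (2) implies (1). Given (1), the identity elements of the nonzero factors of the coinduced rings in level $G/e$ form a partition of unity. It satisfies (2) by Lemma \ref{lem:fixed}.

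Assume (2), and fix $g$. If $x\in X$ and $gx\neq x$, then $x=x(x-gx)\in I_g$. If $gx=x$, then $x(d-gd)=xd-g(xd)=0$ for every idempotent $d$, so $xI_g=0$. Thus $I_g$ is generated by the finitely many $x\in X$ that $g$ moves.

Assume (3). Choose a finite $G$-stable set $D$ of idempotents such that each $I_g$ is generated by the elements $d-gd$ with $d\in D$. Let $X$ be the partition generated by $D$, and let $x\in X$ and $g\in G_x$. For $d\in D$, the product $xd$ is $0$ or $x$, so $x(d-gd)=xd-g(xd)=0$. Hence $xI_g=0$. Every idempotent $c\in xA$ therefore satisfies $c-gc=x(c-gc)=0$, which is (2).
\end{proof}

\begin{example}\label{ex:failure}
Let $A$ be the ring of functions $\Z\to\F_2$ that are constant outside a finite set, and let the generator $g$ of $C_2$ act through $n\mapsto-n$. Then $I_g$ consists of the finitely supported functions that vanish at $0$, and this ideal is not finitely generated. So no $C_2$-Tambara functor with bottom level $A$ is a product of coinductions of clarified Tambara functors. The fixed-point Tambara functor of $A$ is one such functor.
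\end{example}

\begin{thebibliography}{Wis25a}

\bibitem[BH18]{BH18}
A.~J. Blumberg and M.~A. Hill, \emph{Incomplete Tambara functors}, Algebr. Geom. Topol. \textbf{18} (2018); arXiv:1603.03292.

\bibitem[B\"oh19]{Boh19}
B.~B\"ohme, \emph{Multiplicativity of the idempotent splittings of the Burnside ring and the $G$-sphere spectrum}, Adv. Math. \textbf{347} (2019); arXiv:1802.01938.

\bibitem[Dre73]{Dre73}
A.~W.~M. Dress, \emph{Contributions to the theory of induced representations}, in: Algebraic $K$-theory II, Lecture Notes in Math. \textbf{342}, Springer, 1973.

\bibitem[Maz13]{Maz13}
K.~Mazur, \emph{On the structure of Mackey functors and Tambara functors}, Ph.D. thesis, University of Virginia, 2013.

\bibitem[Str12]{Str12}
N.~Strickland, \emph{Tambara functors}, arXiv:1205.2516.

\bibitem[Tam93]{Tam93}
D.~Tambara, \emph{On multiplicative transfer}, Comm. Algebra \textbf{21} (1993), 1393--1420.

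\bibitem[Wis25]{Wis25a}
N.~Wisdom, \emph{Clarification and coinduction of Tambara functors}, arXiv:2505.08066.

\end{thebibliography}

\end{document}
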